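\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\Tr}{Tr}

\title{Fermat's Last Theorem and quadratic reciprocity over cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $x^n+y^n=z^n$ has no non-trivial solutions for any $n\geq 3$
over the three totally real cubic fields of smallest discriminant. These
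fields contain exceptional units, which obstruct the modular method. We remove
the obstruction by evaluating Hilbert symbols at the translates of a point on
the Fermat curve. This shows that, in any cubic field and for any prime
exponent $p\geq 5$, every solution becomes trivial modulo some prime above $2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Wiles' proof of Fermat's Last Theorem \cite{Wiles} has prompted a search for
other number fields $K$ over which the equation
\[ x^n+y^n=z^n \]
can be solved completely. We call a solution \emph{trivial} if $xyz=0$.

Most results in this direction are asymptotic, meaning that they apply to prime
exponents beyond a bound depending on $K$. Freitas and Siksek \cite{FS1} gave a
general criterion of this kind for totally real fields, and Freitas and Kraus
\cite{FK} have recently treated a set of real quadratic fields of density one.
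Results covering every exponent $n\geq 4$ are much rarer. Examples are known
over $\Q(\sqrt2)$ by Jarvis and Meekin \cite{JM}, over further real quadratic
fields by Freitas and Siksek \cite{FS2}, over the cubic fields of discriminant
$148$, $404$ and $564$ by Kraus \cite{Kraus}, and over $\Q(\sqrt2,\sqrt3)$ by
Khawaja and Jarvis \cite{KJ}.

The modular method meets a basic obstruction when $K$ contains an
\emph{exceptional unit}: a unit $\lambda$ for which $1-\lambda$ is also a unit.
The elliptic curve $Y^2=X(X-1)(X-\lambda)$ then imitates the Frey curve of a
solution that is coprime to $2$, however large the exponent. This happens for
the three totally real cubic fields of smallest discriminant, since they are
generated by the roots of $T^3-mT^2-(m+3)T-1$ for $m=-1,0,1$, and the negatives
of these roots are exceptional units. Freitas, Kraus and Siksek \cite{FKS}
point out the difficulty for $\Q(\zeta_9)^+$, which is the first layer of the
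cyclotomic $\Z_3$-extension of $\Q$. Over that field, Dieulefait and Golfieri
Madriaga \cite{DG} have dealt with sufficiently large primes
$p\equiv 2\pmod 3$. As far as we know, even the asymptotic statement has not
appeared in the literature for any of the three fields. Our main result settles
all exponents.

\begin{maintheorem}\label{thm1}
Let $K$ be the cubic field of discriminant $49$, $81$ or $169$, that is,
$\Q(\zeta_7)^+$, $\Q(\zeta_9)^+$ or the cubic subfield of $\Q(\zeta_{13})$.
Then for every $n\geq 3$, all solutions of $x^n+y^n=z^n$ in $K$ are trivial.
\end{maintheorem}

Together with Kraus' theorem for the discriminant $148$, this solves the Fermat
equation for $n\geq 4$ over the first four totally real cubic fields. For a
wider class of fields we obtain an explicit bound on the exponent. Write
$\Delta_K$ for the discriminant of $K$ and $\zeta_K$ for its Dedekind zeta
function.

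\begin{maintheorem}\label{thm2}
Let $K$ be a totally real cubic field of narrow class number $1$ in which $2$
is inert. Let $p\geq 5$ be a prime with $p>63\,|\zeta_K(-1)|$. Then all
solutions of $x^p+y^p=z^p$ in $K$ are trivial. In particular, this holds if
$p>\Delta_K^{3/2}/64$.
\end{maintheorem}

Both theorems rest on the following result. We say that a non-trivial solution
is \emph{even} if there is a prime of $K$ above $2$ at which $x$, $y$ and $z$
do not all have the same valuation. For coprime algebraic integers, this means
that $xyz$ is not coprime to $2$.

\begin{maintheorem}\label{thm3}
Let $K$ be any cubic field and let $p\geq 5$ be any prime. Then every
non-trivial solution of $x^p+y^p=z^p$ in $K$ is even.
\end{maintheorem}

The field in Theorem \ref{thm3} need not be totally real, and the proof uses no
modular forms. The statement has content only when $2$ is inert. It implies,
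for instance, that in a cyclic cubic field with $2$ inert, no non-zero $p$-th
power has trace zero.

To prove Theorem \ref{thm3} we apply Hilbert reciprocity to the symbol
$\{1-x,1-y\}$, which was studied by Ross \cite{Ross} as an element of $K_2$ of
the Fermat curve $x^p+y^p=1$. Quadratic reciprocity has been combined with the
modular method before, by Chen and Siksek \cite{CS} for sums of two cubes, and
by Chen, Efemwonkieke and Sun \cite{CES} for the Fermat equation over
$\Q(\sqrt5)$ and $\Q(\sqrt{17})$. In those papers it rules out certain
congruence classes of exponents. We evaluate the symbol at the points
$(\zeta x,\zeta' y)$, where $\zeta$ and $\zeta'$ are $p$-th roots of unity
chosen according to the power of $2$ dividing $p-1$. This freedom allows us to
reach every $p$.

The paper is organised as follows. In Section 2 we attach a Hilbert newform to
an even solution. Sections 3 and 4 contain the proof of Theorem \ref{thm3}: in
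Section 3 we turn the reciprocity law into relations in $\F_8$, and in Section
4 we show that these relations are inconsistent. In Section 5 we eliminate the
newforms by restricting them to the diagonal. Section 6 deals with the
exponents $3$ and $4$. All of our calculations can be checked by hand.

\section{The Frey Curve}

In this section we carry out the standard steps of the modular method for an
even solution. We let $K$ be a totally real cubic field of narrow class number
$1$ in which $2$ is inert. The three fields of Theorem \ref{thm1} have these
properties. We write $\OK$ for the ring of integers of $K$ and $N\fn$ for the
norm of an ideal $\fn$.

Every $n\geq 3$ is divisible by $3$, by $4$, or by a prime $p\geq 5$. Until
Section 6 we consider the last case, and we write the equation as
\begin{equation}\label{fermat}
a^p+b^p+c^p=0, \qquad a,b,c\in K^\times.
\end{equation}
The Fermat curve has no points of degree $3$ when $p=5$, by Klassen and
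Tzermias \cite{KT}, or when $p=7$ or $11$, by Gross and Rohrlich
\cite[Theorem 5.1]{GR}. Its rational points are trivial. In Sections 2 and 5 we
may therefore assume that $p\geq 13$.

Suppose that $(a,b,c)$ is an even solution. After scaling and permuting, we may
take $a,b,c$ to be pairwise coprime elements of $\OK$ with $2\mid b$. The Frey
curve is
\[ E:\ Y^2=X(X-a^p)(X+b^p). \]

\begin{lemma}[Reduction of the Frey curve]\label{model}
After multiplying $(a,b,c)$ by a unit, the curve $E$ is semistable, with
minimal discriminant $2^{-8}(abc)^{2p}$.
\end{lemma}

\begin{proof}
This normalisation is similar to the one in \cite{Kraus}. If a unit $u$ is a
square modulo $4$, then $K(\sqrt u)/K$ is unramified at all finite primes, so
$u$ is a square. Thus $\OK^\times$ modulo squares injects into
$(\OK/4\OK)^\times$ modulo squares. Both groups have order $8$, so we can
arrange that $-a^p\equiv s^2\pmod 4$ for some $s\in\OK$. Replacing $(X,Y)$ by
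$(4X,8Y+4sX)$ gives the integral model
\[ Y^2+sXY=X^3+\frac{b^p-a^p-s^2}{4}X^2-\frac{a^pb^p}{16}X. \]
Its discriminant is $2^{-8}(abc)^{2p}$, and $c_4=a^{2p}+a^pb^p+b^{2p}$ is
coprime to $abc$.
\end{proof}

From now on $E$ denotes this semistable curve, and $\overline{\rho}_{E,p}$
denotes its mod-$p$ Galois representation.

\begin{lemma}[Irreducibility]\label{irred}
The representation $\overline{\rho}_{E,p}$ is irreducible.
\end{lemma}

\begin{proof}
We use the method of Serre \cite{Serre}. Suppose the representation is
reducible. Its two diagonal characters are unramified at the finite primes not
above $p$. Since $E$ has multiplicative reduction at $2$, one of them, say
$\psi$, satisfies $\psi(\mathrm{Frob}_2)=\pm1$.

Let $\fp\mid p$ have ramification index $e_\fp$ and residue degree $f_\fp$. By
Lemma \ref{model}, $E[p]$ is finite flat at $\fp$. By Raynaud \cite{Raynaud},
the restriction of $\psi$ to inertia at $\fp$ is the $m_\fp$-th power of the
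fundamental character of level one, with $0\leq m_\fp\leq e_\fp$. Under local
class field theory, that fundamental character sends a unit to the inverse of
the norm of its residue to $\F_p$. Artin reciprocity for the totally positive
element $2$ therefore gives
\[ 2^m\equiv\pm1 \pmod p, \qquad m=\sum_{\fp\mid p}m_\fp f_\fp\leq 3. \]
Hence $m=0$. So $\psi$ is unramified at all finite primes, and is trivial. It
follows that $E$, or a curve $p$-isogenous to it, has a $K$-rational subgroup
$\Z/2\Z\times\Z/2p\Z$ of $K$-points. Over a cubic field this forces $p\leq 7$,
by \cite{DEHMZ}.
\end{proof}

\begin{theorem}[Level-lowering]\label{lower}
There is a Hilbert newform $\ff$ over $K$ of parallel weight $2$, trivial
character and level $2\OK$, and a prime $\varpi\mid p$ of its coefficient
field, such that $\overline{\rho}_{E,p}\sim\overline{\rho}_{\ff,\varpi}$.
\end{theorem}

\begin{proof}
We apply \cite[Theorem 7]{FS1}, which combines results of Fujiwara, Jarvis and
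Rajaei. It requires that $e_\fp<p-1$ for all $\fp\mid p$, and that
$\Q(\zeta_p)^+\not\subseteq K$. Both hold as $p\geq13$. It also requires that
$E$ be modular, that $\overline{\rho}_{E,p}$ be irreducible, and that at each
$\fp\mid p$ the curve be semistable with minimal discriminant of valuation
divisible by $p$. These hold by \cite{DNS} and Lemmas \ref{model} and
\ref{irred}. The theorem removes from the conductor all multiplicative primes
at which the minimal discriminant has valuation divisible by $p$. Only $2\OK$
remains.
\end{proof}

Three tasks are left.
\begin{enumerate}
\item Showing that every solution of \eqref{fermat} is even (Sections 3 and 4).
\item Ruling out the newform $\ff$ (Section 5).
\item Treating the exponents $3$ and $4$ (Section 6).
\end{enumerate}

\section{Reciprocity I: Hilbert Symbols}

We write $(u,v)_w$ for the quadratic Hilbert symbol at a place $w$, and $\Tr$
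for the trace from a finite field of characteristic $2$ to $\F_2$.

\subsection{A Product Formula}

\begin{lemma}\label{product}
Let $L$ be a number field and let $p$ be an odd prime. If $x,y\in L^\times$
satisfy $x^p+y^p=1$, then
\[ \prod_{w\mid 2}(1-x,1-y)_w=1. \]
\end{lemma}

\begin{proof}
By Hilbert reciprocity it is enough to show that the symbol is trivial at every
place $w\nmid 2$. This is clear at the complex places. At a real place, $x$ and
$y$ cannot both exceed $1$.

Let $w$ be finite and odd. If $w(x)>0$ then $1-x$ is a square in $L_w$, and
similarly if $w(y)>0$. If $x$ and $y$ are units then so are $1-x$ and $1-y$,
since they divide $y^p$ and $x^p$. In the remaining case $w(x)=w(y)<0$. Then
$(-y/x)^p=1-x^{-p}$ is a square, so $-y/x$ is a square, and
\[ (1-x,1-y)_w=(-x,-y)_w=(-x,x)_w=1. \qedhere \]
\end{proof}

Next we compute the symbols above $2$. Let $F$ be a finite unramified extension
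of $\Q_2$ with residue field $k$, and write $[z]$ for the Teichm\"uller lift of
$z\in k$. For a unit $u$ of $F$ with residue $\bar u$, define $\ell(u)\in k$ by
\[ u\equiv[\bar u]\,(1+2\ell(u)) \pmod 4. \]
Then $\ell(uv)=\ell(u)+\ell(v)$. We also define rational functions in
characteristic $2$ by
\[ r(z)=\frac{z}{1+z}, \qquad \phi_\alpha(z)=r(z)+\alpha^2r(z)^2. \]
The first part of the next lemma is classical.

\begin{lemma}\label{local}
Let $u$ and $v$ be units of $F$.
\begin{enumerate}[(i)]
\item The Hilbert symbol $(u,v)$ equals $(-1)^{\Tr(\ell(u)\ell(v))}$.
\item If $\bar u\neq1$, then $\ell(1-u)^2=\phi_{\ell(u)}(\bar u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For integral $d$, the extension $F(\sqrt{1+4d})/F$ is unramified, and it is
trivial exactly when $\Tr\bar d=0$. So $1+4d$ pairs trivially with units, and
pairs with a uniformiser to give $(-1)^{\Tr\bar d}$. Teichm\"uller units are
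squares, so we may write $u=1-s$ and $v=1-t$ with $s$ and $t$ divisible by $2$.
If $4\mid s$ then both sides of (i) equal $1$. Otherwise $s$ is a uniformiser,
and the Steinberg relation applied to
\[ \frac{1-s}{1-st}+\frac{s(1-t)}{1-st}=1 \]
gives $(1-s,1-t)=(1-st,s)$. This proves (i).

For (ii), put $z=\bar u$ and $\alpha=\ell(u)$. We have
$[1+z]\equiv(1+[\sqrt z])^2\pmod 4$, so that
\[ 1-u\equiv[1+z]+2(\sqrt z+z+\alpha z)\pmod 4. \]
Thus $\ell(1-u)=(\sqrt z+z+\alpha z)/(1+z)$, whose square is $\phi_\alpha(z)$.
\end{proof}

\subsection{Translating by Roots of Unity}

Until the end of Section 4, we let $K$ be any cubic field and $p\geq5$ any
prime. We suppose, for a contradiction, that \eqref{fermat} has a solution
which is not even. Since $1+1+1\neq0$ in $\F_2$, no prime of $K$ has residue
field $\F_2$. So $2$ is inert, with residue field $\F_8$. As all non-zero
seventh powers in $\F_8$ equal $1$, we also have $p\neq7$. We scale $a,b,c$ to
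be units at $2$.

For any ordering of the three coordinates, put $x=-a/c$ and $y=-b/c$, so that
$x^p+y^p=1$. We write
\[ X=\bar x^{\,p},\qquad Y=\bar y^{\,p},\qquad
   \alpha=\ell(x)=\ell(x^p),\qquad \beta=\ell(y)=\ell(y^p). \]
These lie in $\F_8$, and $X,Y\notin\F_2$.

Let $Z\in\overline{\F}_2\setminus\F_2$ and let $n$ be odd and positive. Since
$1+r(z)t=(1+z(1+t))/(1+z)$, we have
\begin{equation}\label{symm}
\prod_{z^n=Z}\bigl(1+r(z)t\bigr)=1+r(Z)\sum_{k\geq1}\binom nk t^k.
\end{equation}
In particular,
\begin{equation}\label{dist}
\sum_{z^n=Z}r(z)=r(Z).
\end{equation}
For a rational function $f$ that is regular at $Z$ and at its $p$-th roots, we
set
\[ \partial f=f(Z)+\sum_{z^p=Z}f(z). \]

\begin{proposition}\label{test}
Let $Z\in\F_8$, let $e,e'\in\{1,3\}$, and let $i\geq1$. Suppose that
\[ X=Z^e \qquad\text{and}\qquad Y=Z^{\pm2^ie'} \]
for some choice of sign. For $m\geq0$, put $f_m(z)=r(z^e)\,r(z^{e'})^{2^m}$ and
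$D_m=\partial f_m\in\F_8$. Then
\begin{equation}\label{relation}
\Tr\bigl(\alpha D_{i-1}+(1+\alpha\beta)D_i+\beta^2D_{i+1}\bigr)=0.
\end{equation}
\end{proposition}

\begin{proof}
Write $h=\pm2^ie'$. The $p$-th power map is a bijection of $\F_8$, so there is
$z_0\in\F_8$ with $z_0^p=Z$, $\bar x=z_0^e$ and $\bar y=z_0^h$.

Let $\zeta$ be the class of $T$ in the algebra $K[T]/(T^p-1)$. This algebra is
a product of number fields unramified above $2$, and the product of their
residue fields above $2$ is $\F_8[T]/(T^p-1)$. We apply Lemma \ref{product} to
the point $(\zeta^ex,\zeta^hy)$ in each factor. We have $\ell(\zeta)=0$ at each
place above $2$, and $\Tr$ is invariant under squaring. So Lemma \ref{local}
gives
\[ \Tr\sum_{z^p=Z}\phi_\alpha(z^e)\phi_\beta(z^h)=0. \]
In the same way, the relation $(1-x^p,1-y^p)=(y^p,x^p)=1$ in the completion of
$K$ at $2$ gives $\Tr(\phi_\alpha(Z^e)\phi_\beta(Z^h))=0$. Adding these, we
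find that
\[ \Tr\,\partial\bigl(\phi_\alpha(z^e)\phi_\beta(z^h)\bigr)=0. \]

Since $r(1/z)=r(z)+1$, changing the sign of $h$ changes $\phi_\beta(z^h)$ by a
constant. Also $\partial(\phi_\alpha(z^e))=0$ by \eqref{dist}, because $z^e$
runs through the $p$-th roots of $Z^e$. We may therefore replace $h$ by
$2^ie'$ in the last display. Finally,
\[ \phi_\alpha(z^e)\phi_\beta(z^{2^ie'})
   =f_i+(\alpha f_{i-1})^2+(\alpha\beta f_i)^2+\beta^2f_{i+1}, \]
and \eqref{relation} follows because $\partial$ commutes with squaring.
\end{proof}

\section{Reciprocity II: Reaching a Contradiction}

In this section we compute enough of the values $D_m$ to show that the
relations \eqref{relation} cannot all hold. We put
\[ j=v_2(p-1), \qquad
   \epsilon=\begin{cases}0&\text{if }p\equiv1\pmod3,\\
                         1&\text{if }p\equiv2\pmod3.\end{cases} \]

\subsection{Power Sums}

For $Z\in\overline{\F}_2\setminus\F_2$, write $\gamma=r(Z)$,
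$\kappa=\gamma+\gamma^2$ and $\delta_m=\partial(r^m)$.

\begin{lemma}\label{newton}
We have $\delta_m=0$ for $0\leq m\leq2^j$, and $\delta_{2^j+1}=\kappa$.
Moreover:
\begin{enumerate}[(i)]
\item if $p\equiv7\pmod8$, then $\delta_5=\kappa+\kappa^2$;
\item if $p\equiv3\pmod8$, then $\delta_5=\kappa^2$ and
$\delta_9=\kappa^3+\kappa^4+\eta\kappa$ for some $\eta\in\F_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $n$, let $P_m(n)=\sum_{z^n=Z}r(z)^m$, so that
$\delta_m=P_m(p)+P_m(1)$. By \eqref{symm}, the $k$-th elementary symmetric
function of the values $r(z)$ is $\binom nk\gamma$ for $k\geq1$.

Suppose that $v_2(p-n)=s\geq1$. Then $\binom pk$ and $\binom nk$ have the same
parity for $k<2^s$, and opposite parities for $k=2^s$ and $k=2^s+1$. Newton's
identities show that $P_m(p)=P_m(n)$ for $m\leq2^s$, and that
\[ P_{2^s+1}(p)=P_{2^s+1}(n)+\gamma^2+\gamma. \]
Taking $n=1$ gives the first claim. The other two follow on taking $n=3$, for
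which Newton's identities give
\[ P_5(3)=\gamma^5+\kappa^2, \qquad P_9(3)=\gamma^9+\kappa^3+\kappa^4. \qedhere \]
\end{proof}

\begin{lemma}\label{values}
Let $Z\in\F_8\setminus\F_2$, and put $\mu=r(Z)+r(Z^3)$.
\begin{enumerate}[(i)]
\item If $(e,e')=(1,1)$, then $D_m=\delta_{2^m+1}$ for all $m$.
\item If $(e,e')=(1,3)$ and $\epsilon=0$, then $D_m=\delta_{2^m+1}$ for
$m\leq j$.
\item If $(e,e')=(3,1)$, then $D_m=\delta_{2^m+1}+\epsilon\mu$ for
$m\leq\max(j,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds by definition. Let $\omega\in\overline{\F}_2$ have order $3$. By
\eqref{dist},
\[ r(z^3)=r(z)+r(\omega z)+r(\omega^2z). \]

In (ii), $f_m$ is the sum of $r(z)^{2^m+1}$ and the two functions
$r(z)r(\omega^{\pm1}z)^{2^m}$. By partial fractions, each of the latter is a
constant multiple of $r(z)$ plus a polynomial of degree at most $2^m$ in
$r(\omega^{\pm1}z)$. Since $\omega^p=\omega$, Lemma \ref{newton} for
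$\omega^{\pm1}Z$ shows that $\partial$ kills this polynomial. It also kills
$r(z)$.

In (iii), partial fractions give
\[ f_m(z)=Q_m(r(z))+u\,r(\omega z)+u'\,r(\omega^2z), \]
where $Q_m$ is a monic polynomial of degree $2^m+1$, and
$u=r(\omega^2)^{2^m}$, $u'=r(\omega)^{2^m}$. Note that $u+u'=1$. By
\eqref{dist},
\[ \partial\bigl(r(\omega^{\pm1}z)\bigr)
   =r(\omega^{\pm1}Z)+r(\omega^{\pm p}Z)=\epsilon\mu. \]
For $m\leq j$ we have $\partial(Q_m(r))=\delta_{2^m+1}$ by Lemma \ref{newton}.
For $m=2$ we use $r(z^3)=r^3/(r^2+r+1)$, which shows that $Q_2(r)$ is
$r^5+r^4+r^2+r$ up to a constant. As $\delta_1=\delta_2=\delta_4=0$, we get
$\partial(Q_2(r))=\delta_5$.
\end{proof}

\subsection{Solutions Modulo 4}

Let $\theta\in\F_8$ be a root of $T^3+T+1$. We will use the following facts
repeatedly:
\begin{gather*}
\theta^3=\theta+1,\quad \theta^4=\theta^2+\theta,\quad
\theta^5=\theta^2+\theta+1,\quad \theta^6=\theta^2+1,\\
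\Tr\theta=\Tr\theta^2=\Tr\theta^4=0,\qquad
\Tr1=\Tr\theta^3=\Tr\theta^5=\Tr\theta^6=1.
\end{gather*}
The residues of $a^p,b^p,c^p$ are the non-zero elements of a two-dimensional
$\F_2$-subspace of $\F_8$. The group $\F_8^\times$ permutes the seven such
subspaces transitively. After scaling the solution, we may assume that these
residues are $\theta,\theta^2,\theta^4$ in some order.

\begin{lemma}\label{tau}
There is $\tau\in\F_8$ with the following property. For each ordering $(a,b,c)$
of the coordinates, with $(a^p,b^p,c^p)$ reducing to $(A,B,C)$, we have
\[ \alpha=B^{-1}+\tau B, \qquad \beta=A^{-1}+\tau A. \]
\end{lemma}

\begin{proof}
Put $\lambda_A=\ell(-b/c)$. This is symmetric in $b$ and $c$, so it depends
only on $A$. Then $\beta=\lambda_A$ and $\alpha=\lambda_B$. Lemma
\ref{local}(ii) applied to $u=x^p$ gives $\beta^2=\phi_\alpha(X)$, and
$r(X)=A/B$. Using $A+B=C$ and $ABC=1$, we obtain
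\[ \Bigl(\frac{\lambda_A}{A}+\frac{\lambda_B}{B}\Bigr)^2=\frac1{AB}=C=C^8
   =\bigl(A^{-2}+B^{-2}\bigr)^2. \]
So $\tau=\lambda_A/A+A^{-2}$ is independent of $A$.
\end{proof}

We consider two orderings:
\begin{align*}
\text{I}:&\quad (A,B,C)=(\theta,\theta^2,\theta^4), & (X,Y)&=(\theta^4,\theta^5),\\
\text{II}:&\quad (A,B,C)=(\theta^2,\theta,\theta^4), & (X,Y)&=(\theta^5,\theta^4).
\end{align*}
Each row of Table \ref{tab1} satisfies the hypotheses of Proposition
\ref{test}, for every $i\geq1$ in the stated class modulo $3$. The sign in the
proposition is negative in the first two rows and positive in the others.

\begin{table}[ht!]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
Row & Ordering & $(e,e')$ & $Z$ & $i\bmod 3$ & $\kappa$ & $\mu$\\
\hline\hline
1 & I  & $(1,1)$ & $\theta^4$ & $2$ & $\theta$   & \\
2 & II & $(1,1)$ & $\theta^5$ & $1$ & $\theta^4$ & \\
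3 & I  & $(1,3)$ & $\theta^4$ & $0$ & $\theta$   & \\
4 & II & $(1,3)$ & $\theta^5$ & $2$ & $\theta^4$ & \\
5 & I  & $(3,1)$ & $\theta^6$ & $1$ & $\theta^2$ & $\theta^3$\\
6 & II & $(3,1)$ & $\theta^4$ & $0$ & $\theta$   & $\theta^5$\\
\hline
\end{tabular}
\caption{Six families of relations}\label{tab1}
\end{table}

\begin{example}
Let $p=13$, so that $j=2$, and take Row 2 with $i=1$. Here
$(D_0,D_1,D_2)=(0,0,\theta^4)$ and $\beta=\theta^5+\tau\theta^2$, so
\eqref{relation} reads $1+\Tr(\tau^2\theta)=0$. This must hold for each of the
three choices of $\theta$. These choices sum to zero, so adding the three
equations gives $1=0$.
\end{example}

Summing over $\theta$ simplifies the relations in general.

\begin{lemma}\label{average}
Each relation \eqref{relation} arising from Table \ref{tab1} remains true when
$\tau$ is replaced by $\Tr\tau$.
\end{lemma}

\begin{proof}
By Lemma \ref{tau}, the relation has the form
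\[ \Tr\bigl(g_0(\theta)+g_1(\theta)\tau+g_2(\theta)\tau^2\bigr)=0. \]
Here we may take $g_0,g_1,g_2\in\F_2[T]$ to be independent of the choice of
$\theta$, because replacing $Z$ by $Z^2$ replaces $D_m$ by $D_m^2$. The element
$\tau$ is also independent of this choice. Summing over the three choices gives
\[ \Tr g_0(\theta)+\bigl(\Tr g_1(\theta)+\Tr g_2(\theta)\bigr)\Tr\tau=0, \]
which is the original relation with $\Tr\tau$ in place of $\tau$.
\end{proof}

It is therefore enough to show that the relations are inconsistent for $\tau=0$
and for $\tau=1$. Their coefficients are given in Table \ref{tab2}.

\begin{table}[ht!]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|}
\hline
Ordering & $\tau=0$ & $\tau=1$\\
\hline\hline
I  & $(\theta^5,\theta^5,\theta^5)$ & $(\theta^3,\theta^3,\theta^3)$\\
II & $(\theta^6,\theta^5,\theta^3)$ & $(\theta^5,\theta^3,\theta^6)$\\
\hline
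\end{tabular}
\caption{The coefficients $(\alpha,\,1+\alpha\beta,\,\beta^2)$}\label{tab2}
\end{table}

\subsection{The Four Cases}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\tau\in\F_2$. Write $S_k(i)$ for the left-hand side of \eqref{relation}
for Row $k$. All of these must vanish. We evaluate them using Lemmas
\ref{newton} and \ref{values}. In particular, for $i=j-1$ the triple
$(D_{i-1},D_i,D_{i+1})$ is $(0,0,\kappa)$ in Rows 1 and 2, and also in Rows 3
and 4 if $\epsilon=0$. In Rows 5 and 6 we must add $\epsilon\mu$ to each entry.

If $j\geq3$, then $D_0=D_1=D_2=\epsilon\theta^3$ in Row 5. So $S_5(1)$ is
$\epsilon\Tr\theta$ when $\tau=0$, and $\epsilon\Tr\theta^6$ when $\tau=1$.
This shows that
\begin{equation}\label{eptau}
\epsilon\tau=0 \qquad\text{if } j\geq3.
\end{equation}

\emph{Case 1: $j\equiv2\pmod3$.} We have $S_2(j-1)=\Tr(\beta^2\theta^4)$. This
is $\Tr1$ when $\tau=0$ and $\Tr\theta^3$ when $\tau=1$. Neither vanishes.

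\emph{Case 2: $j\equiv0\pmod3$.} If $\tau=0$, then
$S_1(j-1)=\Tr(\theta^5\cdot\theta)=1$. If $\tau=1$, then $\epsilon=0$ by
\eqref{eptau}, and $S_4(j-1)=\Tr(\theta^6\cdot\theta^4)=1$.

\emph{Case 3: $j\equiv1\pmod3$ and $j\geq4$.} Since
$\theta^3+\theta^5+\theta^6=1$, we have
\[ S_6(j-1)=\epsilon\Tr\theta^5+\Tr(\beta^2\theta)=\epsilon+\tau. \]
Together with \eqref{eptau}, this forces $\epsilon=\tau=0$. But then
$S_3(j-1)=\Tr(\theta^5\cdot\theta)=1$.

\emph{Case 4: $j=1$.} Suppose first that $p\equiv7\pmod8$. In Row 2 we have
$(D_0,D_1,D_2)=(0,\theta^4,\theta^2)$. So $S_2(1)$ is
$\Tr(\theta^2+\theta^5)=1$ when $\tau=0$, and $\Tr(1+\theta)=1$ when $\tau=1$.

Now suppose that $p\equiv3\pmod8$. If $\tau=0$ we use Row 5, where
$D_0+D_1+D_2=\epsilon\theta^3+\theta^2+\theta^4$. This gives
\[ S_5(1)=\Tr(\epsilon\theta+\theta^6)=1. \]
If $\tau=1$ we use Row 1, where
$D_1+D_2+D_3=\theta+\theta^2+\theta^3+\theta^4+\eta\theta=\theta^3+\eta\theta$.
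This gives
\[ S_1(2)=\Tr(\theta^6+\eta\theta^4)=1. \]
We have reached a contradiction in every case.
\end{proof}

\section{Hilbert Newforms on the Diagonal}

We return to the setting of Section 2, with $p\geq13$. By Theorem \ref{thm3},
any solution of \eqref{fermat} is even, and so gives rise to a newform $\ff$ as
in Theorem \ref{lower}. Rather than computing $\ff$, we use a linear relation
between its coefficients. The idea of restricting to the diagonal is Siegel's
\cite{Siegel}. The twisted trace form below is also used together with Siegel's
formula by Kala and Yatsyna \cite{KY}, in work on universal quadratic forms.

\subsection{An Explicit Bound}

Let $\fd$ be the different of $K$, and consider the finite set
\[ \mathcal{S}=\{\nu\in\fd^{-1}:\ \nu\text{ is totally positive and }
   \Tr_{K/\Q}(\nu)=1\}. \]
For $\nu\in\mathcal S$, the ideal $\nu\fd$ is odd, since otherwise $\nu/2$ would
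be an element of $\fd^{-1}$ of trace $1/2$. Write $\sigma(\fn)$ for the sum of
the norms of the ideals dividing $\fn$. Siegel's formula \cite{Siegel} for a
totally real cubic field states that
\begin{equation}\label{siegel}
s_K:=\sum_{\nu\in\mathcal S}\sigma(\nu\fd)=-63\,\zeta_K(-1).
\end{equation}
We write $a_\fn(\ff)$ for the Hecke eigenvalue of $\ff$ at $\fn$.

\begin{lemma}\label{diagonal}
We have $\sum_{\nu\in\mathcal S}a_{\nu\fd}(\ff)=0$.
\end{lemma}

\begin{proof}
As $K$ has narrow class number $1$, we may view $\ff$ as a cusp form in three
variables for $\Gamma_0(2\OK)\subset\mathrm{SL}_2(\OK)$. Its Fourier
coefficient at a totally positive $\nu\in\fd^{-1}$ is $a_{\nu\fd}(\ff)$. Its
restriction to the diagonal lies in the space $S_6(\Gamma_0(2))$ of classical
cusp forms, which is zero. The sum in the lemma is the first Fourier
coefficient of this restriction.
\end{proof}

\begin{lemma}\label{odd}
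There are exactly three $\nu\in\mathcal S$ for which $\nu\fd$ is the square of
an ideal. Consequently, $s_K$ is odd.
\end{lemma}

\begin{proof}
Let $d$ be a totally positive generator of $\fd$. Totally positive units of $K$
are squares, so $\nu\fd$ is a square if and only if $\nu=\xi^2/d$ for some
$\xi\in\OK$. The bilinear form $\Tr_{K/\Q}(\xi\xi'/d)$ on $\OK$ is integral,
unimodular and positive definite of rank $3$. It is therefore isomorphic to the
standard form on $\Z^3$, which has three pairs $\pm\xi$ of vectors of length
$1$. For the last claim, note that for an odd ideal $\fn$, the number
$\sigma(\fn)$ is odd exactly when $\fn$ is a square.
\end{proof}

For an odd prime $\fq$, define an integer $t_\fq$ as follows. If $E$ has good
reduction at $\fq$, it is the trace of Frobenius. If $E$ has split or non-split
multiplicative reduction, it is $N\fq+1$ or $-(N\fq+1)$ respectively. Since $E$
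has a $K$-point of order $2$, the integer $t_\fq$ is always even. We extend the
definition multiplicatively to all odd ideals, with $t_{\OK}=1$ and
\[ t_{\fq^{m+1}}=t_\fq t_{\fq^m}-N\fq\cdot t_{\fq^{m-1}}. \]
The functions $\sigma(\fn)$ and $a_\fn(\ff)$ obey the same recursion. So for
odd $\fn$,
\begin{equation}\label{tn}
t_\fn\equiv\sigma(\fn)\pmod2, \qquad |t_\fn|\leq\sigma(\fn).
\end{equation}
The inequality is an equality at powers of multiplicative primes. At good
primes it follows from $|t_{\fq^m}|\leq(m+1)N\fq^{m/2}\leq\sigma(\fq^m)$.
Moreover, Theorem \ref{lower} shows that
\begin{equation}\label{cong}
t_\fn\equiv a_\fn(\ff)\pmod\varpi \qquad\text{for $\fn$ coprime to $2p$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $p>s_K$. Each ideal $\nu\fd$ with $\nu\in\mathcal S$ has norm at
most $s_K$, so it is coprime to $p$. By Lemma \ref{diagonal} and \eqref{cong},
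the integer $\sum_{\nu\in\mathcal S}t_{\nu\fd}$ is divisible by $p$. By Lemma
\ref{odd} and \eqref{tn}, it is odd and has absolute value at most $s_K$. This
is impossible.

For the last statement, we use the functional equation of $\zeta_K$ and the
fact that $2$ is inert:
\[ s_K=\frac{63\,\Delta_K^{3/2}\zeta_K(2)}{(2\pi^2)^3}
   \leq\frac{63\,\Delta_K^{3/2}}{(2\pi^2)^3}\cdot\frac{64}{63}
   \Bigl(\frac{\pi^2}{8}\Bigr)^3=\frac{\Delta_K^{3/2}}{64}. \qedhere \]
\end{proof}

\subsection{The Three Smallest Fields}

For $\Delta_K=49$, $81$ and $169$, the values of $\zeta_K(-1)$ are $-1/21$,
$-1/9$ and $-1/3$. Thus $s_K=3$, $7$ and $21$. In the first two cases, Theorem
\ref{thm2} covers all $p\geq13$. The third field needs one more step.

\begin{lemma}\label{169}
Let $\Delta_K=169$. Then \eqref{fermat} has no solutions for $p\geq13$.
\end{lemma}

\begin{proof}
The primes $2$ and $3$ are inert in $K$, and $5$ splits. So $\sigma(\fn)\geq6$
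for all $\fn\neq\OK$, with equality only for the primes of norm $5$, and
$\sigma(\fn)\geq31$ if $\fn$ is also a square. As $s_K=21$, the three square
ideals in Lemma \ref{odd} all equal $\OK$. The group $\mathrm{Gal}(K/\Q)$ acts
freely on $\mathcal S$, because $1/3\notin\fd^{-1}$. The other elements of
$\mathcal S$ contribute $18$ to \eqref{siegel}, so they form a single orbit,
corresponding to the three primes above $5$. Lemma \ref{diagonal} becomes
\[ 3+\sum_{\fq\mid5}a_\fq(\ff)=0. \]

By the Jacquet--Langlands correspondence, the number of newforms of level
$2\OK$ is $h-1$, where $h$ is the class number of a maximal order in the
totally definite quaternion algebra over $K$ of discriminant $2\OK$. All
totally positive units of $K$ are squares, and the orders $\OK[\zeta_4]$ and
$\OK[\zeta_3]$ are maximal. Their class numbers are $3$ and $1$, by the
analytic class number formula. The prime $2$ ramifies in the first and is inert
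in the second. Eichler's class number formula \cite[Section 30.8]{Voight} gives
\[ h=\frac{(8-1)\,|\zeta_K(-1)|}{4}+\frac14\cdot3+\frac23\cdot1=2. \]
So $\ff$ is the only newform of its level, and it is fixed by
$\mathrm{Gal}(K/\Q)$. Hence $a_\fq(\ff)=-1$ for $\fq\mid5$. By \eqref{cong},
$p$ divides $t_\fq+1$, which is odd and at most $7$ in absolute value. This is
a contradiction.
\end{proof}

Recalling the results for $p=5,7,11$ quoted in Section 2, we have proved
Theorem \ref{thm1} for all $n$ with a prime factor $p\geq5$.

\section{The Exponents 3 and 4}

The two lemmas of this section complete the proof of Theorem \ref{thm1}.

\begin{lemma}
Over a totally real cubic field, all solutions of $x^4+y^4=z^4$ are trivial.
\end{lemma}

\begin{proof}
The rational solutions are trivial. By a theorem of Faddeev \cite{Faddeev} (see
also \cite[Section 6]{DK}), every cubic point on the Fermat quartic lies on a
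line defined over $\Q$. The conjugates of a totally real cubic point would give
three distinct collinear real points. This is impossible, since the real locus
of $x^4+y^4=1$ is strictly convex.
\end{proof}

\begin{lemma}
Let $K$ be the cyclic cubic field of conductor $q=7$, $9$ or $13$. Then all
solutions of $x^3+y^3=z^3$ in $K$ are trivial.
\end{lemma}

\begin{proof}
Let $F$ be the elliptic curve $x^3+y^3+z^3=0$ with origin $(1:-1:0)$, and let
$g$ be the associated newform of level $27$. We have $L(g,1)\neq0$, and $F(\Q)$
consists of the three trivial points.

We first show that $F(K)$ is finite. By Kato's theorem
\cite[Corollary 14.3]{Kato}, it is enough to show that $L(g,\chi,1)\neq0$ for
the cubic characters $\chi$ of conductor $q$. We use modular symbols
\cite[Chapter 2]{Cremona}. Let $m(s)$ be the real part of
$2\pi\sqrt{-1}\int_0^s g(z)\,dz$, rescaled so that $m(\infty)=2/3$. Then
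$L(g,\chi,1)$ is a non-zero multiple of $\sum_u\overline\chi(u)m(u/q)$. So it
vanishes only if $m(u/q)$ has the same sum over each of the three cosets of the
cubes in $(\Z/q\Z)^\times$.

The value $M(v)=m(1/v)$ depends only on $\pm v$ modulo $27$. If
$uv'-u'v=\pm1$ and $3\nmid v'$, then $m(u/v)=m(u'/v')+M(v/v')$, where $v/v'$ is
taken modulo $27$. The Hecke eigenvalues $a_2(g)=a_3(g)=0$ give $M(2)=2$,
$M(3)=M(4)=1$ and $M(6)=0$. For $3\nmid v$ we have Manin's relations
$M(v)+M(1/v)=0$ and $M(v+1)=M(v)+M(1+1/v)$. From these we find
\[ M(5)=1,\quad M(7)=M(11)=M(12)=-1,\quad M(8)=0,\quad M(13)=-2. \]

For $q=7$ and $13$, the sum of $m(u/q)$ over all $u$ is
$m(\infty)\cdot\#F(\F_q)=6$. So it is enough to check that the sum over the
cubes is not $2$. For $q=7$ that sum is $2M(7)=-2$. For $q=13$ the cubes are
$\pm1,\pm5$. The path $0,\,1/2,\,2/5,\,5/13$ gives $m(5/13)=M(2)+M(11)+M(8)=1$,
so the sum is $2(M(13)+1)=-2$. For $q=9$ the cosets are $\pm1$, $\pm2$ and
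$\pm4$, and $m(4/9)=M(2)+M(9)\neq m(1/9)$. Thus $F(K)$ is finite in each case.

The points of order $2$ on $F$ have the form $(1:1:-\sqrt[3]{2})$, so they are
not defined over $K$. Reduction modulo $2$ therefore embeds $F(K)$ in
$F(\F_8)$, which has order $9$. If $F(K)\neq F(\Q)$, then $K\subset\Q(F[9])$.
So $K$ is unramified outside $3$, and $q=9$.

The prime $19$ splits completely in $\Q(\zeta_9)$ and $\#F(\F_{19})=27$. Hence
$F(\Q(\zeta_9))$ has at most $27$ points of $3$-power order. These are
accounted for by the kernel of the endomorphism $(1-\zeta_3)^3$, which consists
of the nine points with $xyz=0$ and the eighteen points with
$(x^3:y^3:z^3)=(1:\zeta_3^{\pm1}:\zeta_3^{\mp1})$. Only three of them are real,
so $F(K)=F(\Q)$.
\end{proof}

\end{document}
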